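# Kato manifolds without foliations, divisors or minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of Kato surfaces rests on their curves, their holomorphic foliations and their minimal models. We show that all three can be absent in higher dimension. In every dimension $n\geq 3$ we construct a locally conformally Kähler Kato manifold with no holomorphic foliation; in fact, none of its irreducible tensor bundles has a subsheaf of intermediate rank. For $n\geq 6$ we obtain such a manifold from six smooth blow-ups, and prove that it contains no complex hypersurface. We then show that a locally conformally Kähler Kato manifold of dimension $n\geq3$ has a minimal model only if it is a Hopf manifold. In the last part, we realize the conjugacy class of any Cremona transformation as a bimeromorphic invariant of a Kato manifold.

## 1. Introduction

In 1977, Kato [Ka] described the compact complex manifolds which contain a global spherical shell. They are built from a modification $\pi:\hat{\mathbb B}\to\mathbb B$ of a ball in $\mathbb C^n$ and an embedding $\sigma:\overline{\mathbb B}\to\hat{\mathbb B}$, by identifying the two boundary components of $\hat{\mathbb B}\setminus\sigma(\mathbb B)$. The outcome is called a *Kato manifold*. Its fundamental group is $\mathbb Z$, and its geometry reflects the dynamics of the contracting germ $F=\pi\circ\sigma$.

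In dimension two this geometry is very rigid. A Kato surface has a minimal model, which contains exactly $b_2$ rational curves [Ka], [Dl], carries a holomorphic foliation [Ko], [DK], and is given by an explicit normal form [Fa]. The curves also detect these surfaces inside class VII [DOT], and a proof that every minimal class VII surface with $b_2>0$ is Kato has recently been announced [Op], [Li].

The known results in higher dimension resemble those for surfaces. Istrati, Otiman and Pontecorvo [IOP] extended Brunella's construction [Br] of locally conformally Kähler (lcK) metrics. With Ruggiero [IOPR], they characterized the lcK Kato manifolds and introduced the toric ones, whose exceptional divisor has $b_2$ components and which carry foliations induced by the torus. Perri [Pe] then proved the Hodge decomposition for all Kato manifolds.

In this paper we show that the resemblance does not extend to the complex geometry of a general Kato manifold. By an *irreducible tensor bundle* we mean the bundle $S(\Omega^1_X)$ associated with an irreducible rational representation $S$ of $\mathrm{GL}(n,\mathbb C)$. Foliations may be singular, and have rank different from $0$ and $n$. Our first result is the following (see Theorem 4.2).

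**Theorem A.** *For every $n\geq3$ there is an lcK Kato manifold $X$ of dimension $n$ such that no irreducible tensor bundle of $X$ has a non-zero coherent subsheaf of smaller rank. In particular, $X$ carries no holomorphic foliation.*

Thus $X$ has no meromorphic vector field, distribution, web or Poisson structure, and the same holds for all its bimeromorphic models. Its tangent bundle is stable for every Gauduchon metric, hence Hermitian–Einstein [LY]. By comparison, Hopf manifolds and Oeljeklaus–Toma manifolds are foliated, and all vector bundles on a diagonal Hopf manifold of dimension at least three are filtrable [Ve].

Next we turn to divisors. Every Kato manifold is a limit of modifications of Hopf manifolds [Ka], and one might expect their exceptional divisors to leave a trace in the limit. This is not the case (see Theorem 4.4).

**Theorem B.** *For every $n\geq6$, the manifold of Theorem A can be chosen so that $\pi$ is a composition of six blow-ups with smooth centres, $b_2(X)=6$, and $X$ contains no complex hypersurface.*

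In particular, the characterization of Kato surfaces by their curves has no analogue, in terms of divisors, which is valid in all dimensions. We do not know whether Theorem B holds for $n=3,4,5$.

Both theorems come from explicit polynomial maps whose critical set has infinitely many preimage components. Ruggiero [Ru, Remark 6.2] observed that Kato germs with this property exist in higher dimension. We show that, in our examples, it forces the leading term of any invariant tensor to be a monomial. A linear shear then creates a pole in one of the following terms.

Concerning minimal models, Ornea and Verbitsky [OV] raised the problem of their existence in lcK geometry, and solved it for manifolds with an exact Kähler form on a covering. Their result includes Hopf manifolds. For the other lcK Kato manifolds the answer is negative (see Theorem 5.1).

**Theorem C.** *Let $X$ be an lcK Kato manifold of dimension $n\geq3$ which is not a Hopf manifold. Then $X$ is not covered by rational curves, but every compact space with canonical singularities which is bimeromorphic to $X$ contains a curve of negative canonical degree.*

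The minimal model program was known to fail for general compact complex threefolds [KM, §2.2]. Theorem C shows that it also fails for lcK threefolds.

Finally, we explain why a list of normal forms should not be expected (see Theorem 6.1).

**Theorem D.** *To every birational self-map $g$ of $\mathbb P^m$ one can associate an lcK Kato manifold $X_g$ of dimension $m+2$, whose field of meromorphic functions is the field of $g$-invariant rational functions. If $X_g$ and $X_{g'}$ are bimeromorphic, then $g$ and $g'$ are birationally conjugate.*

The plan is as follows. Section 2 translates subsheaves and hypersurfaces of a Kato manifold into functional equations for its germ. In Section 3 we study these equations for a class of polynomial maps, and in Section 4 we deduce Theorems A and B. Section 5 treats minimal models and Section 6 treats Cremona transformations.

## 2. Preliminaries on Kato manifolds

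We follow the conventions of [IOPR, §2]. Let $\mathbb B\subset\mathbb C^n$, $n\geq 3$, be a ball centred at $0$, and put $\mathbb B^*=\mathbb B\setminus\{0\}$. A *Kato datum* consists of a modification $\pi:\hat{\mathbb B}\to\mathbb B$ at $0$, with $\hat{\mathbb B}$ smooth, and an embedding $\sigma:\overline{\mathbb B}\to\hat{\mathbb B}$ with $\pi(\sigma(0))=0$. Let $X$ be the resulting manifold. It is a Hopf manifold when $\pi$ is an isomorphism. The map $F=\pi\circ\sigma$ is an open embedding outside $F^{-1}(0)$, and $F^k\to0$ uniformly by the Schwarz lemma.

We use the following description of the universal cover $\widetilde X$, from [IOPR, §2]. There are an open embedding $j:\hat{\mathbb B}\setminus\{\sigma(0)\}\to\widetilde X$, whose translates cover $\widetilde X$, and a generator $\gamma$ of the deck group, such that the map $\iota:=j\circ\pi^{-1}:\mathbb B^*\to\widetilde X$ satisfies
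$$
\gamma\circ\iota=j\circ\sigma\ \text{ on }\mathbb B^*,\qquad \gamma\circ\iota=\iota\circ F\ \text{ on }\mathbb B\setminus F^{-1}(0).\tag{2.1}
$$
Let $\widetilde X_+$ be the union of the images of $\gamma^k\circ j$ for $k\geq0$. It lies in the union of the forward translates of a compact set. The maps $F^k\circ\pi$ glue to a holomorphic map $p:\widetilde X_+\to\mathbb B$. It satisfies $p\circ\gamma=F\circ p$, and is inverse to $\iota$ over $\mathbb B^*$.

We also use the criterion of [IOPR], which builds on [Br] and [IOP]: *$X$ is lcK if and only if the modification of $\mathbb P^n$ induced by $\pi$ is a projective manifold.*

**Lemma 2.1.** *Let $F:\mathbb C^n\to\mathbb C^n$ be a non-zero polynomial map with $F(0)=0$ and $dF_0=0$, which is injective outside $F^{-1}(0)$. Then $F$ is the germ of an lcK Kato manifold.*

*Proof.* The map $F$ is an open embedding on $U=\mathbb C^n\setminus F^{-1}(0)$. Write $F^{-1}=(p_1/p_0,\dots,p_n/p_0)$, where the polynomials $p_i$ have no common factor. Since $F^{-1}$ is regular on $F(U)$, the polynomial $p_0\circ F$ vanishes only on $F^{-1}(0)$. If $\mathfrak m$ is the ideal of the origin, the Nullstellensatz gives $N$ with $F^*\mathfrak m^N\subset(p_0\circ F)$.

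Blow up the ideal $\mathfrak a=(p_0,\dots,p_n)+\mathfrak m^N$, which is supported at $0$. The chart defined by $p_0$ has coordinate ring $\mathbb C[x][\mathfrak a/p_0]$. The image of this ring under $F^*$ lies in $\mathbb C[x]$ and contains $F^*(p_i/p_0)=x_i$. Hence $F$ lifts to an isomorphism of $\mathbb C^n$ onto this chart.

Now take a projective resolution which is an isomorphism over the smooth locus. We obtain $F=\pi\circ\sigma$, where $\pi$ is a smooth projective modification at $0$ and $\sigma$ is an open embedding. Finally, $F(\overline{\mathbb B})\subset\mathbb B$ for every small ball. ∎

Let $u_1,\dots,u_e$ be reduced equations of the components of the germ $F^{-1}(0)$. A *semi-invariant* of $F$ is a non-zero germ $\omega$ at $0$ of a holomorphic covariant tensor field, possibly a function, such that
$$
F^*\omega=\mu\,u\,\omega,\qquad \mu\in\mathbb C^*,\quad u=u_1^{m_1}\cdots u_e^{m_e},\quad m_i\in\mathbb Z .\tag{2.2}
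$$

**Lemma 2.2.** *Let $X$ be a Kato manifold with germ $F$.*

1. *If $S$ is a polynomial representation and $S(\Omega^1_X)$ has a subsheaf of rank one, then $F$ has a semi-invariant with values in $S(\Omega^1)$.*
2. *Suppose that every exceptional prime divisor of $\pi$ passes through $\sigma(0)$. If $X$ contains a hypersurface, then $F$ has a semi-invariant function which vanishes at $0$.*

*Proof.* It is enough to find $\omega$ with $F^*\omega=v\,u\,\omega$, where $v$ is a unit. Indeed, the product $\psi=\prod_{k\geq0}\big(v\circ F^k/v(0)\big)$ converges to a unit, and $\psi\omega$ satisfies (2.2) with $\mu=v(0)$.

(1) Through $\iota$, the subsheaf defines a meromorphic map from $\mathbb B^*$ to $\mathbb P(S)$. It extends to $\mathbb B$ by Levi's theorem. Near $0$ it is therefore given by a holomorphic tensor $\omega$ whose coefficients have no common factor. By (2.1), $F^*\omega$ is a meromorphic multiple of $\omega$. The factor has no zeros or poles outside $F^{-1}(0)$, since $F$ is a local biholomorphism there.

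(2) Let $\widetilde Y\subset\widetilde X$ be the preimage of the hypersurface, and put $Y=\iota^{-1}(\widetilde Y)$. By (2.1), $Y$ and $F^{-1}(Y)$ agree outside $F^{-1}(0)$. We claim that $0\in\overline Y$.

Suppose first that $j^{-1}(\widetilde Y)$ contains $D\setminus\{\sigma(0)\}$ for an exceptional prime divisor $D$. Then $Y$ contains $\sigma^{-1}(D)\setminus\{0\}$, and the claim follows from $\sigma(0)\in D$.

Otherwise $Y$ is non-empty and has no component in $F^{-1}(0)$. By invariance, it has no component in any $F^{-k}(0)$. A very general point of $Y$ then has its whole orbit in $Y$, and this orbit converges to $0$. The claim is proved.

By the Remmert–Stein theorem, $\overline Y$ is a hypersurface of $\mathbb B$. We take for $\omega$ a reduced equation of it at $0$. ∎

## 3. Semi-invariants of sheared maps

### 3.1. Weighted expansions

Give the coordinates $x_i$ positive real weights, and give $dx_i$ the weight of $x_i$. Every germ of a holomorphic covariant tensor is then a sum of homogeneous polynomial parts.

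Let $F_0$ be a dominant polynomial map, and suppose that there is $\alpha>1$ such that each $x_i\circ F_0$ is homogeneous, of weight $\alpha$ times that of $x_i$. Then $F_0^*$ is injective and multiplies weights by $\alpha$. Let $V$ be a sum of vector fields $x_j\partial_{x_i}$, each of which raises weights by at least $\varepsilon>0$. Let $\varphi$ be the time-one map of $V$, and put $F=\varphi\circ F_0$.

**Lemma 3.1.** *Suppose that $F^*\omega=\mu u\omega$, where $\omega\neq0$, $\mu\in\mathbb C^*$ and $u$ is a homogeneous rational function. Let $\omega_0$ be the part of $\omega$ of lowest weight, and let $d$ be this weight. Then $F_0^*\omega_0=\mu u\omega_0$. Moreover, if $\beta$ is a homogeneous part of $\varphi^*\omega_0$ of weight less than $d+\alpha\varepsilon$, then $u^{-1}F_0^*\beta$ is holomorphic.*

*Proof.* The first assertion is the part of lowest weight of the equation $F_0^*\varphi^*\omega=\mu u\omega$. Subtracting it, we get
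$$
F_0^*(\varphi^*\omega-\omega_0)=\mu u\,(\omega-\omega_0).
$$
Let $d+\delta$ be the lowest weight in $\omega-\omega_0$, with $\delta=\infty$ if $\omega=\omega_0$. Comparing the two sides gives $\delta\geq\alpha\min(\delta,\varepsilon)$. Since $\alpha>1$, it follows that $\delta\geq\alpha\varepsilon$. Hence $\beta$ is also a homogeneous part of $\varphi^*\omega$, and $F_0^*\beta$ equals $\mu u$ times a homogeneous part of $\omega$. ∎

### 3.2. Sheared maps

Write $\mathbb C^n=\mathbb C^b\times\mathbb C^k$, where $b\geq2$ and $k\geq1$, with coordinates $y=(y_1,\dots,y_b)$ and $z=(z_1,\dots,z_k)$. Put
$$
\ell=y_1+\dots+y_b,\qquad \Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_b),
$$
where the $\lambda_i\in\mathbb C$ are algebraically independent over $\mathbb Q$.

A *term* is the product of a monomial in $z$ and a non-zero homogeneous polynomial in $y$ with integer coefficients. Its *multidegree* is the list of its degrees in $y,z_1,\dots,z_k$. Given terms $M_0,\dots,M_k$, put
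$$
F_0(y,z)=(M_0\,\Lambda y,\ M_1,\dots,M_k).
$$
Let $A$ be the matrix whose rows are the multidegrees of $y_1M_0,M_1,\dots,M_k$. Choose a set $C\subset\{0,\dots,k\}$ with $0\in C$ and $1\notin C$, and put
$$
V_0=z_1\sum_{i=1}^b\partial_{y_i},\qquad V_c=z_1\partial_{z_c}\ \ (c\neq0),\qquad V=\sum_{c\in C}V_c .
$$
The time-one map $\varphi$ of $V$ adds $z_1$ to all the $y_i$ and to the $z_c$ with $c\in C\setminus\{0\}$.

**Definition 3.2.** The map $F=\varphi\circ F_0$ is *sheared* if the following conditions hold.

- (i) The characteristic polynomial of $A$ is irreducible over $\mathbb Q$, and $A$ has a positive eigenvector $(\kappa_0,\dots,\kappa_k)$ with eigenvalue $\alpha>1$.
- (ii) The numbers $\varepsilon_c=\kappa_1-\kappa_c$, $c\in C$, are positive and satisfy $\max\varepsilon_c<\alpha\min\varepsilon_c$.
- (iii) One has $\operatorname{ord}_\ell M_1<\operatorname{ord}_\ell M_c$ for all $c\in C$.

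We give each $y_i$ the weight $\kappa_0$, and $z_j$ the weight $\kappa_j$. By (i), these $k+1$ numbers are linearly independent over $\mathbb Q$. So a homogeneous tensor has a single multidegree.

Before the main result of the section, we record an elementary fact.

**Lemma 3.3.** *Let $c\in\mathbb C^b$ be non-zero. If $b=2$, suppose that $c$ is proportional to an integer vector. Then $\sum_i c_i/(\lambda_iy_i)$ does not vanish identically on $\{\ell=0\}$.*

*Proof.* If $b\geq3$, the restrictions of the $y_i$ to $\{\ell=0\}$ are pairwise non-proportional, so their inverses are linearly independent. If $b=2$, vanishing means that $c_1/\lambda_1=c_2/\lambda_2$, which is excluded by the choice of $\Lambda$. ∎

**Proposition 3.4.** *Let $F$ be a sheared map and let $S$ be an irreducible polynomial representation. Let $\omega\neq0$ be a germ of a holomorphic section of $S(\Omega^1)$ with $F^*\omega=\mu u\omega$, where $\mu\in\mathbb C^*$ and $u$ is a quotient of terms. Then $\dim S=1$.*

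*If $\omega$ is a function, then its part of lowest weight is a constant multiple of a monomial in the variables $z_j$, $j\notin C$.*

*Proof.* We work in the logarithmic frame $\theta_i=dy_i/y_i$, $\tau_j=dz_j/z_j$. Let $E$ be the complex vector space spanned by these forms, and put
$$
E_0=\Big\{\sum a_i\theta_i\ \Big|\ \sum a_i=0\Big\},\qquad \mathfrak u=\{N\in\operatorname{End}E\mid N(E)\subset E_0,\ N(E_0)=0\}.
$$
We have $F_0^*\theta_i=\theta_i+d\log M_0$ and $F_0^*\tau_j=d\log M_j$. Thus $F_0^*$ acts on $E$ by an endomorphism $\Phi(y)$ which is rational in $y$ and independent of $z$. It is the identity on $E_0$. By Euler's identity, it induces the constant matrix $A^T$ on $E/E_0$. In particular $\Phi(y)$ is invertible and $F_0$ is dominant, so Lemma 3.1 applies with $\varepsilon=\min\varepsilon_c$. Below, both $\mathrm{GL}(E)$ and its Lie algebra act on $S(E)$.

*Step 1: the leading part is a monomial.* Write
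$$
\omega_0=z^J\sum_{|I|=e}y^I\eta_I,\qquad \eta_I\in S(E).
$$
The equation $F_0^*\omega_0=\mu u\omega_0$ reads
$$
\sum_I\lambda^Iy^I\,\Phi(y)\eta_I=\mu\,\rho\sum_Iy^I\eta_I,\qquad \rho=\frac{u\,z^J}{M_0^e\,M_1^{J_1}\cdots M_k^{J_k}}.\tag{3.1}
$$
This shows that $\rho$ is independent of $z$, so $\rho\in\mathbb Q(y)$.

Let $I$ be a vertex of the convex hull of $\{I\mid\eta_I\neq0\}$. Choose a monomial valuation on $\mathbb C(y)$, with rationally independent values on the $y_i$, for which $y^I$ has the smallest value among the monomials which occur. If $y^K$ is the lowest monomial of a polynomial $H$, then $d\log H$ equals $\sum K_i\theta_i$ up to terms of positive value. So $\Phi(y)$ has non-negative value, and its residue is an integer matrix $\Phi'$. This matrix is invertible, since it is again the identity on $E_0$ and $A^T$ on $E/E_0$.

The lowest terms of (3.1) give $\lambda^I\Phi'\eta_I=\mu c\,\eta_I$ with $c\in\mathbb Q^*$. Therefore $\mu\lambda^{-I}$ is a non-zero algebraic number. By algebraic independence, this can hold for only one $I$. The convex hull is thus a point, and
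$$
\omega_0=m\,\eta,\qquad m=y^Iz^J,\quad 0\neq\eta\in S(E).
$$

*Step 2: $\eta$ is annihilated by $\mathfrak u$.* Let $\Phi_*$ be the value of $\Phi$ at a general point. Then $N(y):=\Phi(y)-\Phi_*$ belongs to $\mathfrak u$, and
$$
\Phi(y)=\Phi_*\,(1+N(y))=\Phi_*\exp N(y).\tag{3.2}
$$
By (3.1), $\eta$ is an eigenvector of every $\Phi(y)$, hence of the unipotent operators $\exp N(y)$. So $N(y)\eta=0$, and $\rho$ is constant. Consequently
$$
u=\mathrm{const}\cdot F_0^*(m)/m.\tag{3.3}
$$

Define $\xi\in(E/E_0)^*$ by $\xi(\theta_i)=\operatorname{ord}_\ell M_0$ and $\xi(\tau_j)=\operatorname{ord}_\ell M_j$. It is non-zero by (iii). On $\{\ell=0\}$, the operator $\ell N(y)$ equals $\xi\otimes\sum y_i\theta_i$. Hence $\eta$ is annihilated by $\xi\otimes E_0$.

The annihilator of $\eta$ is stable under conjugation by $\Phi_*$. By (i), the non-zero rational covector $\xi$ is cyclic for the action of $\Phi_*$ on $(E/E_0)^*$. We conclude that $\mathfrak u\,\eta=0$.

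*Step 3: the effect of the shear.* For $c\in C$, a comparison of multidegrees shows that the Lie derivative $\mathcal L_{V_c}\omega_0$ is the homogeneous part of $\varphi^*\omega_0$ whose weight exceeds that of $\omega_0$ by $\varepsilon_c$. By (ii) and Lemma 3.1,
$$
u^{-1}F_0^*(\mathcal L_{V_c}\omega_0)\ \text{ is holomorphic for every } c\in C.\tag{3.4}
$$

Let $P_i\in\operatorname{End}E$ send $\theta_i$ to $\theta_i-\tau_1$, and the other basis vectors to $0$. We have $\mathcal L_{V_0}\theta_i=(z_1/y_i)(\tau_1-\theta_i)$ and $\mathcal L_{V_0}\tau_j=0$. Therefore
$$
\mathcal L_{V_0}\omega_0=m\,z_1\sum_i\frac{I_i\eta-P_i\eta}{y_i}.
$$
Using (3.3), we find
$$
u^{-1}F_0^*(\mathcal L_{V_0}\omega_0)=\mathrm{const}\cdot m\,\frac{M_1}{M_0}\,\Phi(y)\zeta(y),\qquad \zeta(y):=\sum_i\frac{I_i\eta-P_i\eta}{\lambda_iy_i}.
$$
At a general point of $\{\ell=0\}$, the logarithmic frame is a holomorphic frame and $m$ is a unit, while $M_1/M_0$ has a pole by (iii). So (3.4) implies that
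$$
\Phi(y)\zeta(y)\ \text{ is regular and vanishes along }\{\ell=0\}.\tag{3.5}
$$

*Step 4: functions.* If $\omega$ is a function, then (3.5) and Lemma 3.3 give $I=0$. For $c\in C\setminus\{0\}$, the function in (3.4) is a non-zero constant times $J_c\,m\,M_1/M_c$. By (iii) it is holomorphic only if $J_c=0$. This proves the second assertion.

*Step 5: tensors.* Since $1$ is not an eigenvalue of $A$, the subspace $E_0$ has a $\Phi_*$-stable complement $E_1$. Grade $S(E)$ by the eigenvalues of the projection onto $E_0$, viewed as an element of the Lie algebra. Then $\Phi_*$ preserves degrees, $\mathfrak u=\operatorname{Hom}(E_1,E_0)$ raises them by one, and $\mathfrak u^-:=\operatorname{Hom}(E_0,E_1)$ lowers them by one.

Let $\eta_-$ be the non-zero component of $\eta$ of lowest degree, and call this degree $d_-$. Like $\eta$, it is an eigenvector of $\Phi_*$ and is annihilated by $\mathfrak u$.

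The component of $P_i$ in $\mathfrak u^-$ is $Q_i=\theta_i^*|_{E_0}\otimes e_1$. Here $\theta_i^*$ is the dual basis vector, and $e_1$ is the projection of $\theta_i-\tau_1$ to $E_1$, which does not depend on $i$. Note that $\sum_iQ_i=0$. The vector $\zeta(y)$ has no component of degree less than $d_--1$. By (3.2), the component of degree $d_--1$ of $\Phi(y)\zeta(y)$ is therefore
$$
-\Phi_*\sum_i\frac{Q_i\eta_-}{\lambda_iy_i}.
$$
By (3.5) it vanishes on $\{\ell=0\}$. We apply Lemma 3.3 to each coordinate of the sum. This is allowed also for $b=2$, because $Q_1=-Q_2$ in that case. We obtain $Q_i\eta_-=0$ for all $i$, so $\eta_-$ is annihilated by $E_0^*\otimes e_1$.

The class of $e_1$ in $E/E_0$ is rational and non-zero, hence cyclic for $\Phi_*$. Conjugating by powers of $\Phi_*$, we get $\mathfrak u^-\eta_-=0$. Now $\mathfrak u$ and $\mathfrak u^-$ generate $\mathfrak{sl}(E)$. Thus $\eta_-$ is fixed by $\mathrm{SL}(E)$, and the irreducibility of $S$ gives $\dim S=1$. ∎

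## 4. Foliations and divisors

**Proposition 4.1.** *Let $X$ be a Kato manifold whose germ $F$ is a sheared map, and suppose that the components of $F^{-1}(0)$ are defined by terms. Then no irreducible tensor bundle of $X$ has a non-zero coherent subsheaf of smaller rank.*

*Proof.* After twisting by a power of $K_X$, any irreducible tensor bundle comes from a polynomial representation. By Lemma 2.2(1) and Proposition 3.4, it has no subsheaf of rank one unless it is a line bundle.

Now let $\mathcal G\subset S(\Omega^1_X)$ have rank $r>0$. It determines a subsheaf of rank one of $\bigwedge^rS(\Omega^1_X)$. Decompose $\bigwedge^rS$ into irreducible representations. By the first paragraph, our subsheaf projects to zero in each summand of dimension greater than one. So the fibre of $\mathcal G$ at a general point is a non-zero $\mathrm{SL}(n,\mathbb C)$-stable subspace of $S$. It follows that $r=\dim S$. ∎

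### 4.1. Kato manifolds without foliations

Let $n\geq3$, $b=n-1$ and $k=1$. Write $t=z_1$ and $\mathbf 1=(1,\dots,1)\in\mathbb C^b$.

**Theorem 4.2.** *The map*
$$
F(y,t)=\big(t\,\ell^2y_1\,\Lambda y+t\,\ell\,y_1^4\,\mathbf 1,\ \ t\,\ell\,y_1^4\big)
$$
*is the germ of an lcK Kato manifold $X$. No irreducible tensor bundle of $X$ has a non-zero coherent subsheaf of smaller rank.*

*Proof.* We have $F=\varphi\circ F_0$, with $M_0=t\ell^2y_1$, $M_1=t\ell y_1^4$ and $C=\{0\}$. Then
$$
A=\begin{pmatrix}4&1\\5&1\end{pmatrix},\qquad \alpha=\frac{5+\sqrt{29}}2,\qquad(\kappa_0,\kappa_1)=(1,\alpha-4).
$$
Since $\alpha>5$ and $\operatorname{ord}_\ell M_1=1<2=\operatorname{ord}_\ell M_0$, the map $F$ is sheared.

We have $F^{-1}(0)=\{t\ell y_1=0\}$. Outside this set, $F_0(y,t)$ determines the point $[y]\in\mathbb P^{b-1}$. It then determines $ty_1^4$ and $ty_1^5$, and hence $(y,t)$. We conclude by Lemma 2.1 and Proposition 4.1. ∎

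### 4.2. Kato manifolds without hypersurfaces

The resolution used in Lemma 2.1 may have exceptional divisors which miss $\sigma(0)$, and these give hypersurfaces of $X$. To avoid them we need a map with an explicit resolution.

Let $n\geq6$, $b=n-4$ and $k=4$, and write $(z_1,z_2,z_3,z_4)=(r,s,q,w)$. Put
$$
P=y_1y_2(y_1-y_2),\qquad a=s\,\ell,\qquad v=q\,a\,P,
$$
and consider the maps
$$
F_0(y,r,s,q,w)=\big(va\,\Lambda y,\ vwP,\ va,\ var,\ v\big),
$$
$$
\varphi(y,r,s,q,w)=(y+r\mathbf 1,\ r,\ s+r,\ q+r,\ w).
$$
Thus $C=\{0,2,3\}$. Let $F=\varphi\circ F_0$. The set $F^{-1}(0)=\{v=0\}$ consists of six hyperplanes.

**Lemma 4.3.** *One has $F=\pi\circ\sigma$, where $\sigma$ is an open embedding of $\mathbb C^n$ and $\pi$ is a composition of six blow-ups with smooth connected centres lying over $0$. All six exceptional prime divisors pass through $\sigma(0)$.*

*Proof.* Since $\varphi$ and $\Lambda$ are linear isomorphisms, it is enough to factor the map $(vay,vwP,va,var,v)$. At each stage we describe one affine chart, by listing its coordinates as functions of $(y,r,s,q,w)$.

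First blow up the origin. The chart of the last coordinate is
$$
(ay,\ wP,\ a,\ ar,\ v),
$$
and the exceptional divisor $D_1$ is given by the last entry.

Next, blow up the closure of the axis of the second coordinate, which is a line in $D_1$. The chart of the third coordinate is
$$
(y,\ wP,\ a,\ r,\ qP).
$$
Here $D_1$ is given by the last entry, and the new divisor $D_2$ by the third.

Then blow up the closure of the subspace of $D_2$ on which $\ell$ vanishes. The chart of $\ell$ is
$$
(y,\ \tilde w,\ s,\ r,\ \tilde q),\qquad \tilde w=wP,\quad\tilde q=qP.
$$
In it we have $D_1=\{\tilde q=0\}$, $D_2=\{s=0\}$ and $D_3=\{\ell=0\}$.

These three blow-ups are toric for every basis of linear forms in $y$ which contains $\ell$. In a smooth toric variety, orbit closures are smooth. Hence the three centres are smooth, and so is the closure $\Sigma\subset D_1$ of $\{\tilde w=\tilde q=0\}$. Let $\ell_1,\ell_2,\ell_3$ be the linear factors of $P$. Each pair $(\ell,\ell_i)$ is part of a basis, so the closure $\Sigma_i$ of $\{\tilde w=\tilde q=\ell_i=0\}$ is a smooth hypersurface of $\Sigma$.

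Blow up $\Sigma_1$. The strict transform of $\Sigma$ is isomorphic to $\Sigma$, so we may next blow up the copy of $\Sigma_2$ inside it, and then likewise the copy of $\Sigma_3$. At the $i$-th of these steps we take the chart of $\ell_i$. This divides the second and last coordinates by $\ell_i$, and creates the exceptional divisor $\{\ell_i=0\}$.

We arrive at the chart $(y,w,s,r,q)$. In it the six exceptional divisors are given by $q,s,\ell,\ell_1,\ell_2,\ell_3$. ∎

**Theorem 4.4.** *Let $X$ be the Kato manifold obtained by restricting $(\pi,\sigma)$ to a small ball. Then $X$ is lcK, $b_2(X)=6$, and $X$ contains no complex hypersurface. No irreducible tensor bundle of $X$ has a non-zero coherent subsheaf of smaller rank.*

*Proof.* Since $dF_0=0$ and $\pi$ is projective, $X$ is a well-defined lcK Kato manifold. By [Ka], it is diffeomorphic to the modification by $\pi$ of a primary Hopf manifold. Hence $b_2(X)=6$.

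We check that $F$ is sheared. With the variables ordered as $(y,r,s,q,w)$, we have
$$
A=\begin{pmatrix}6&0&2&1&0\\7&0&1&1&1\\5&0&2&1&0\\5&1&2&1&0\\4&0&1&1&0\end{pmatrix},\qquad \chi_A(T)=T^5-9T^4+2T^3-T^2+2T-1 .
$$
By Rouché's theorem, four roots of $\chi_A$ lie in the open unit disc. A monic integer factor of positive degree cannot have all its roots there, since its constant term is $\pm1$. So $\chi_A$ is irreducible.

The fifth root satisfies $8.7<\alpha<8.8$. A corresponding eigenvector is
$$
\kappa_0=1,\qquad\kappa_1=1+\frac1\alpha-\frac2{\alpha^2}+\frac1{\alpha^3},\qquad\kappa_2=1-\frac1\alpha,
$$
$$
\kappa_3=1+\frac{\kappa_1-1}\alpha,\qquad\kappa_4=1-\frac3\alpha+\frac1{\alpha^2}.
$$
This proves (i). We have $0.08<\varepsilon_0<0.1$, while $\varepsilon_2=\varepsilon_0+1/\alpha$ and $\varepsilon_3=\varepsilon_0(1-1/\alpha)$. All three numbers lie between $0.07$ and $0.22$, which proves (ii). Finally, $M_1=vwP$ has order $1$ along $\ell$, whereas $M_0=M_2=va$ and $M_3=var$ have order $2$. This proves (iii).

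The last assertion of the theorem now follows from Proposition 4.1.

Suppose that $X$ contains a hypersurface. By Lemmas 4.3 and 2.2(2), there is a germ $h\neq0$ with $h(0)=0$ and $h\circ F=\mu uh$, where $u$ is a Laurent monomial in $q,s,\ell,\ell_1,\ell_2,\ell_3$. By Proposition 3.4, the part of $h$ of lowest weight is a constant multiple of some $r^iw^j$. Lemma 3.1 then gives
$$
\mu u=\frac{(vwP)^i\,v^j}{r^iw^j}.
$$
The left-hand side involves neither $r$ nor $w$. Hence $i=j=0$, which contradicts $h(0)=0$. ∎

**Remark 4.5.** The shear is essential. The Kato manifold of $F_0$ is built from the same blow-ups. It contains the hypersurfaces $\{y_i=0\}$ and carries the foliations defined by $d(y_i/y_j)$.

## 5. Minimal models

Recall that a normal space $X'$ has *canonical singularities* if $K_{X'}$ is $\mathbb Q$-Cartier and, for every resolution $q:W\to X'$, one has $K_W\sim_{\mathbb Q}q^*K_{X'}+R$ with $R$ effective and exceptional. A primary Hopf manifold has $b_2=0$, so its canonical class has degree zero on every curve.

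**Theorem 5.1.** *Let $X$ be an lcK Kato manifold of dimension $n\geq3$ which is not a Hopf manifold. Then $X$ is not covered by rational curves. If $X'$ is a compact space with canonical singularities which is bimeromorphic to $X$, then $X'$ contains a curve $C$ with $K_{X'}\cdot C<0$.*

*Proof.* A rational curve of $X$ lifts to a compact curve in $\widetilde X_+$. This curve is contracted by $p:\widetilde X_+\to\mathbb B$, so it lies in $p^{-1}(0)$. The image of $p^{-1}(0)$ in $X$ has measure zero, and the first assertion follows.

Suppose now that $K_{X'}\cdot C\geq0$ for all curves $C\subset X'$. Choose a compact manifold $W$ with modifications $W\to X$ and $q:W\to X'$. Write $K_W\sim_{\mathbb Q}q^*K_{X'}+R$ with $R\geq0$, and let $k$ be a positive integer larger than all the coefficients of $R$.

Compose the Kato datum with itself $k$ times [IOP, §1]. This gives a Kato datum $(\pi_k:\hat{\mathbb B}_k\to\mathbb B,\sigma_k)$ with germ $F^k$, which defines the cyclic cover of $X$ of degree $k$. So $U=\hat{\mathbb B}_k\setminus\{\sigma_k(0)\}$ is an open subset of $\widetilde X$. Since $X$ is lcK, $\pi$ is projective. Hence $\pi_k$ is projective over a smaller ball $\mathbb B'$.

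Let $D\subset\hat{\mathbb B}_k$ be an exceptional prime divisor of the last copy of $\pi$. Near $D$ we have $\pi_k=F^{k-1}\circ\pi$. The Jacobian of $F$ vanishes at $0$, because $\pi$ is not an isomorphism. So the Jacobian of $\pi_k$ vanishes to order at least $k$ along $D$.

Put $W_U=U\times_XW$, and let $f:W_U\to\mathbb B$ be the natural map. Let $J$ be the Jacobian divisor of $f$, and let $R_U$ be the pull-back of $R$. The divisor
$$
\Delta=J-R_U
$$
represents the pull-back of $K_{X'}$. It therefore has non-negative degree on every compact curve of $W_U$. By the choice of $k$, its coefficient along the strict transform of $D$ is positive.

The map $W_U\to U$ is an isomorphism outside an analytic set $Z\subset U$ of codimension at least two. Embed $\pi_k^{-1}(\mathbb B')$ in some $\mathbb B'\times\mathbb P^N$, and cut it by $n-2$ very general hyperplanes of $\mathbb P^N$. By Bertini's theorem we obtain a smooth surface $Y$ with the following properties.

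- It misses $\sigma_k(0)$. This is where $n\geq3$ is used.
- It meets $Z$ in a discrete set, and meets the image of the support of $\Delta$ in dimension at most one.
- It meets $D$ in a non-empty curve, whose general points lie neither in $Z$ nor in the image of another component of $\Delta$.

Let $Y'$ be a desingularization of the strict transform of $Y$ in $W_U$. Since $Y$ misses $\sigma_k(0)$, the map $f:Y'\to\mathbb B'$ is proper, and it is generically finite on each component. Let $\Gamma$ be the union of the curves of $Y'$ which lie over $0$. The intersection form on the components of $\Gamma$ is negative definite.

A curve of $Y'$ contained in $J$ lies over $0$ or over a point of $Y\cap Z$. So it is either contained in $\Gamma$ or disjoint from it. Near $\Gamma$ we can therefore write
$$
\Delta|_{Y'}=\Delta_+-\Delta_- ,
$$
where $\Delta_\pm$ are effective with no common component, and $\Delta_+$ is supported on $\Gamma$. The curve $Y\cap D$ shows that $\Delta_+\neq0$. We obtain
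$$
0\leq\Delta\cdot\Delta_+\leq\Delta_+^2<0,
$$
which is absurd. ∎

## 6. Kato manifolds and Cremona transformations

Let $g$ be a birational self-map of $\mathbb P^m$, $m\geq1$, given by a homogeneous map $G:\mathbb C^{m+1}\to\mathbb C^{m+1}$ of degree $d$. Choose a non-constant homogeneous polynomial $H$ such that $G$ has no zero and $g$ is injective on $\{H\neq0\}$. After multiplying $H$ by linear forms, we may assume that its degree $e$ is prime to $d$. Choose positive integers $a,c$ with $(d+e)c-ae=1$, and put
$$
F_g(y,t)=\big(t^aH(y)\,G(y),\ t^cH(y)\big),\qquad A=\begin{pmatrix}d+e&a\\e&c\end{pmatrix}.
$$
Since $\det A=1$, the map $F_g$ is injective outside $F_g^{-1}(0)=\{tH=0\}$. Let $X_g$ be an lcK Kato manifold with germ $F_g$, given by Lemma 2.1. It depends on the choices made.

**Theorem 6.1.** *The field of meromorphic functions of $X_g$ is isomorphic to $\mathbb C(\mathbb P^m)^g$. If $X_g$ and $X_{g'}$ are bimeromorphic, then $g$ and $g'$ are conjugate in $\operatorname{Bir}(\mathbb P^m)$.*

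*Proof.* Write $F=F_g$. The Perron eigenvalue $\alpha$ of $A$ is irrational and larger than $d$. Give $y$ and $t$ the weights of a positive eigenvector. For $f\in\mathbb C\{y,t\}$, let $\nu(f)$ be the lowest weight which occurs in $f$.

Then $\nu$ is a valuation, it is bounded above and below by multiples of $\operatorname{ord}_0$, and $\nu(f\circ F)=\alpha\nu(f)$. It is an eigenvaluation in the sense of Favre and Jonsson [FJ]. Since the ratio of the two weights is irrational, the residue field of $\nu$ is $\mathbb C(\mathbb P^m)$. The map $F$ acts on this field as $g$.

A non-zero meromorphic function on $X_g$ gives an $F$-invariant meromorphic germ $f$, and invariance forces $\nu(f)=0$. Taking residues embeds the function field of $X_g$ in $\mathbb C(\mathbb P^m)^g$. Conversely, if $f\in\mathbb C(\mathbb P^m)^g$, then $f\circ p$ is $\gamma$-invariant and descends to $X_g$. This proves the first assertion.

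For the second one, we mark the objects attached to $g'$ with a prime. A bimeromorphic map induces an isomorphism of fundamental groups. So it lifts to a bimeromorphic map $\Psi$ of the universal covers, with $\Psi\gamma=\gamma'^{\pm1}\Psi$.

*Step 1: semi-conjugacies.* Take a spherical shell $\Omega\Subset\mathbb B^*$ which meets $F^{-1}(\Omega)$. After composing $\Psi$ with a power of $\gamma'$, the map $h=p'\circ\Psi\circ\iota$ is defined on $\Omega$. It is meromorphic and bounded, hence holomorphic, and it extends to the inner ball by Hartogs' theorem.

If the sign were negative, (2.1) would give $h=F'\circ h\circ F$. Iterating, we would find $h=0$, which is impossible. So the sign is positive. We may then assume that $\Psi$ maps $\widetilde X_+$ into $\widetilde X'_+$. Treating $\Psi^{-1}$ in the same way, we obtain germs $h,h'$ fixing $0$ and an integer $M\geq0$ with
$$
h\circ F=F'\circ h,\qquad h'\circ F'=F\circ h',\qquad h'\circ h=F^M,\qquad h\circ h'=F'^M .
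$$

*Step 2: $h$ matches the valuations.* Put $\tilde\nu(f)=\nu(f\circ h)$. Then $\tilde\nu(f\circ F')=\alpha\tilde\nu(f)$. We have
$$
\operatorname{ord}_0f\leq\operatorname{ord}_0(f\circ h)\leq\operatorname{ord}_0(f\circ F'^M)\leq\mathrm{const}\cdot\operatorname{ord}_0f,
$$
so $\tilde\nu$ is comparable with $\operatorname{ord}_0$, and hence with $\nu'$. Applying both valuations to $f\circ F'^k$ for large $k$, we get $\alpha=\alpha'$.

Let $Q_1,Q_2$ be non-zero homogeneous polynomials in $y$ of the same degree. Then
$$
\alpha^k\,|\tilde\nu(Q_1/Q_2)|=\big|\tilde\nu(Q_1\circ G'^k)-\tilde\nu(Q_2\circ G'^k)\big|\leq\mathrm{const}\cdot d'^{\,k}.
$$
Since $\alpha=\alpha'>d'$, it follows that $\tilde\nu(Q_1)=\tilde\nu(Q_2)$. So $\tilde\nu(Q)=\deg Q\cdot\tilde\nu(y_1)$ for every homogeneous $Q\neq0$.

Consequently $(\tilde\nu(y_1),\tilde\nu(t))$ is a positive eigenvector of $A'$. Distinct bidegrees then have distinct values, and therefore $\tilde\nu$ is a multiple of $\nu'$.

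*Step 3: conclusion.* By Step 2, $h$ induces a $\mathbb C$-linear embedding of residue fields which intertwines $g'^*$ and $g^*$. The same holds for $h'$ in the other direction. The two compositions are $(g^M)^*$ and $(g'^M)^*$, which are bijective. So the embedding is an automorphism of $\mathbb C(\mathbb P^m)$, and it gives the required conjugacy. ∎
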